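\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\k}{\Bbbk}
\newcommand{\half}{\tfrac12}
\newcommand{\order}{\mathcal{O}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\numberwithin{equation}{section}
\title{Koszulness of Polytopes Cut Out by Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Order polytopes, and more generally alcoved polytopes, have Koszul Ehrhart rings. Payne asserted the same for every lattice polytope whose facet normals lie in a classical root system. His proof has a gap, and Chou, Hering, Payne, Tramel, and Whitney restated the types $B$, $C$, and $D$ as an open problem. We solve this problem. The assertion is true in type $B$, and it is false for $C_n$ with $n\geq 3$ and for $D_n$ with $n\geq 4$. The proof combines the graph of sharp inequalities at a point with a criterion that lets us test Koszulness on the cells of a hyperplane arrangement. In types $C$ and $D$, we show that the toric ideal is generated in degree at most three and that all proper dilates are Koszul. We then turn to the exceptional root systems. In particular, we prove that all lattice polytopes cut out by $E_6$ have the integer-decomposition property.
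\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Root systems give rise to some of the best understood families of lattice polytopes. Let $\Phi$ be a reduced crystallographic root system in a Euclidean space $V$, and let
\[
M=\{x\in V\colon \langle\alpha,x\rangle\in\Z\text{ for all }\alpha\in\Phi\}.
\]
A \emph{$\Phi$-polytope} is a full-dimensional polytope with vertices in $M$ whose facet normals are spanned by roots. In type $A$, these are the alcoved polytopes~\cite{LP07}, which include Stanley's order polytopes~\cite{Sta86} and the hypersimplices.

In this paper, we ask when the Ehrhart ring $\k[P]$ of a $\Phi$-polytope is \emph{Koszul}, i.e., when the field $\k$ has a linear free resolution over it. Koszulness implies that $P$ has the integer-decomposition property (IDP) and that its toric ideal is generated by quadrics. Bruns, Gubeladze, and Trung~\cite[Thm.~2.3.10]{BGT97} proved Koszulness in type $A$ by means of a regular, unimodular, flag triangulation.

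Payne~\cite[Thm.~1.1]{Pay09b} stated that $\Phi$-polytopes have the IDP and are Koszul whenever $\Phi$ is classical. The Koszul part rested on a claim about Frobenius splittings~\cite[Thm.~1.3]{Pay09a}, which Chou, Hering, Payne, Tramel, and Whitney~\cite{CHPTW} showed to be false. They explain that the IDP part is unaffected, and they record Koszulness in types $B$, $C$, and $D$ as an open problem. The closest positive results are due to Haase, Paffenholz, Piechnik, and Santos~\cite[Sec.~3]{HPPS}. They show that polytopes of type $B$ have regular unimodular triangulations and quadratically generated toric ideals. They leave open whether the triangulations can be chosen flag, which would be the usual route to Koszulness. We settle the Koszul problem for all root systems.

\begin{theorem*}[see Theorem~\ref{thm:Main}]
For a root system $\Phi$, the following are equivalent:
\begin{enumerate}
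\item every $\Phi$-polytope is Koszul;
\item the toric ideal of every $\Phi$-polytope is generated by quadrics;
\item every irreducible component of $\Phi$ is of type $A$ or $B$.
\end{enumerate}
\end{theorem*}

Here $C_2=B_2$ and $D_3=A_3$, as usual. We borrow a term from the work of Haase, Kohl, and Tsuchiya~\cite{HKT} on level order polytopes. They record in a graph the inequalities along which a lattice point is \emph{sharp}, and they find the obstructions to decomposing lattice points among the cycles of such graphs. We consider a similar graph, with signed edges, and its odd cycles. In type $B$, there are no odd cycles at the centers of unit cubes, and therefore the integer grid cuts the polytope into reflected order polytopes. The reflections need not agree on neighboring cubes, so the natural triangulations of the pieces need not fit together. We get around this by gluing rings instead of triangulations.

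\begin{theorem*}[see Theorem~\ref{thm:Cutting}]
If finitely many hyperplanes cut a lattice polytope $P$ into Koszul lattice polytopes, then $P$ is Koszul.
\end{theorem*}

In types $C$ and $D$, odd cycles do occur, and a sharp triangle produces a cubic relation. The failure is nevertheless as mild as it can be, in every rank.

\begin{theorem*}[see Theorems~\ref{thm:Dilates} and~\ref{thm:Cubic}]
Let $P$ be a $C_n$- or $D_n$-polytope. Then $kP$ is Koszul for all $k\geq 2$, and the toric ideal of $P$ is generated in degree at most $3$.
\end{theorem*}

Payne~\cite{Pay09b} also asked whether the IDP holds in the exceptional types. Counterexamples for $F_4$ and $E_8$ appear in~\cite[Sec.~3]{HPPS}. As far as we know, $E_6$ and $E_7$ have remained undecided. Sharp graphs settle $E_6$, and an explicit example settles $E_7$.

\begin{theorem*}[see Theorem~\ref{thm:IDP}]
Every $\Phi$-polytope has the IDP if and only if $\Phi$ has no component of type $F_4$, $E_7$, or $E_8$.
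\end{theorem*}

The paper is organized as follows. Section~\ref{sec:Background} collects what we need about Koszul algebras and alcoves. In Section~\ref{sec:Cutting}, we prove the cutting criterion, and in Section~\ref{sec:TypeB} we combine it with sharp graphs to treat type $B$. Section~\ref{sec:TypeC} deals with types $C$ and $D$. In the last section, we examine the exceptional root systems and complete both classifications.

\section{Background and Notation}
\label{sec:Background}

\subsection{Ehrhart Rings and Koszul Algebras}

Throughout, $\k$ is an arbitrary field. Let $P\subset V$ be a polytope with vertices in a lattice $M$, and let $\cone(P)\subset V\times\R$ be the cone spanned by $P\times\{1\}$. The \emph{Ehrhart ring} $\k[P]$ has a basis of monomials $X^a$ with $a\in\cone(P)\cap(M\times\Z)$, and it is graded by the last coordinate. A \emph{decomposition} of $m\in kP\cap M$ is a multiset of $k$ lattice points of $P$ with sum $m$. The polytope has the \emph{IDP} if decompositions always exist, i.e., if $\k[P]$ is generated in degree one.

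The \emph{toric ideal} of $P$ is the ideal of relations among the monomials of degree one. A \emph{move of degree $e$} replaces $e$ summands of a decomposition by $e$ lattice points of $P$ with the same sum. The toric ideal has no minimal generator of degree $k$ if and only if any two decompositions of length $k$ with the same sum are connected by moves of degree less than $k$, see~\cite[Ch.~5]{Stu96}.

\begin{remark}
\label{rem:Faces}
If $F$ is a face of $P$, then every decomposition of a point of $kF$ uses only points of $F$. Hence the IDP and quadratic generation of the toric ideal pass from $P$ to $F$.
\end{remark}

Let $R$ be a finitely generated, commutative, nonnegatively graded algebra with $R_0=\k$. For a finitely generated graded $R$-module $N$, we set
\[
t_i^R(N)=\sup\{j\colon \Tor_i^R(N,\k)_j\neq 0\}.
\]

\begin{definition}
The algebra $R$ is \emph{Koszul} if $t_i^R(\k)\leq i$ for all $i$. A lattice polytope $P$ is \emph{Koszul} if $\k[P]$ is.
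\end{definition}

The condition for $i=1$ says that $R$ is generated in degree one. In that case, the minimal relations of $R$ of degree $j\geq 3$ are counted by $\dim\Tor_2^R(\k,\k)_j$. We use three known results.

\begin{theorem}
\label{thm:Known}
Let $R$ be generated in degree one.
\begin{enumerate}
\item \textup{(\cite{Fro75}, see also \cite{ERT94})} If $R$ is defined by quadratic monomials, or more generally by an ideal with a quadratic Gr\"obner basis, then $R$ is Koszul.
\item \textup{(\cite[Prop.~1.4]{OHH})} Let $C\subset R$ be a graded subalgebra, and regard it as an $R$-module via a graded algebra retraction $R\to C$. If $R$ is Koszul, then $t_i^R(C)\leq i$ for all $i$.
\item \textup{(\cite{Bac86}, see also \cite{ERT94})} If $t_i^R(\k)\leq c(i-1)+1$ for all $i\geq 2$, then the Veronese subring $\bigoplus_j R_{kj}$ is Koszul for all $k\geq c$.
\end{enumerate}
\end{theorem}

If $R\to A$ is a surjection of graded algebras and $N$ is an $A$-module, then there is a change-of-rings spectral sequence $\Tor_p^A(N,\Tor_q^R(A,\k))\Rightarrow\Tor_{p+q}^R(N,\k)$. The maximal ideal annihilates $\Tor_q^R(A,\k)$, so
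\begin{equation}
\label{eq:ChangeOfRings}
t_i^R(N)\leq\max_{p+q=i}\bigl(t_p^A(N)+t_q^R(A)\bigr).
\end{equation}

We also need a standard degeneration. For a convex, positively homogeneous function $f$ on $\cone(P)$, let $\k[P]_f$ be the graded vector space $\k[P]$ with the product
\[
X^a\cdot X^b=\begin{cases}X^{a+b}&\text{if }f(a+b)=f(a)+f(b),\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lemma}
\label{lem:Degeneration}
For all $i$, we have $t_i^{\k[P]}(\k)\leq t_i^{\k[P]_f}(\k)$.
\end{lemma}

\begin{proof}
The normalized bar complex computing $\Tor^{\k[P]}(\k,\k)$ has, in each internal degree, a finite basis of words $[X^{a_1}|\cdots|X^{a_i}]$. Give such a word the weight $f(a_1)+\dots+f(a_i)$. Since $f$ is subadditive, the differential does not increase weights. The associated graded complex is the bar complex of $\k[P]_f$, and passing to it cannot lower the dimension of a homology group.
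\end{proof}

\subsection{Root Systems and Alcoves}

We refer to~\cite{Bou} for root systems. In the classical types, we use the following coordinates on $\R^n$, with $i\neq j$:
\[
\begin{array}{lll}
A_n=\{\pm e_i,\ e_i-e_j\}, & B_n=\{\pm e_i,\ \pm e_i\pm e_j\}, & M=\Z^n,\\[2pt]
D_n=\{\pm e_i\pm e_j\}, & C_n=\{\pm 2e_i,\ \pm e_i\pm e_j\},\quad & M=\Lambda,
\end{array}
\]
where $\Lambda=\Z^n\cup(\Z+\half)^n$. (For $A_n$, this is a linear and not an isometric identification.) Thus every $A_n$-polytope is a $B_n$-polytope, and every $D_n$-polytope is a $C_n$-polytope. For a $\Phi$-polytope $P$ and $\alpha\in\Phi$, we set $b_\alpha=\max_{x\in P}\langle\alpha,x\rangle\in\Z$, so that
\[
P=\{x\colon\langle\alpha,x\rangle\leq b_\alpha\text{ for all }\alpha\in\Phi\}.
\]

\begin{definition}
The \emph{slack} of $\alpha$ at $v\in P$ is $b_\alpha-\langle\alpha,v\rangle$. The root $\alpha$ is \emph{sharp} at $v$ if its slack is zero.
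\end{definition}

Now let $\Phi$ be irreducible. The \emph{walls} $\langle\alpha,x\rangle=j$, with $\alpha\in\Phi$ and $j\in\Z$, cut $V$ into simplices called \emph{alcoves}, and every $\Phi$-polytope is triangulated by the alcoves it contains~\cite{LP18}. The vertices of an alcove need not lie in $M$. The \emph{mark} $m(v)$ of such a vertex $v$ is the least positive integer with $m(v)v\in M$.

\begin{lemma}
\label{lem:Alcove}
As $v$ runs over the vertices of an alcove, the vectors $(m(v)v,m(v))$ form a basis of $M\times\Z$. The marks are $1$ and the coefficients of the highest root.
\end{lemma}

\begin{proof}
Write the highest root as $\sum m_i\alpha_i$ in terms of simple roots, and let $\omega_1,\dots,\omega_n$ be the basis of $M$ dual to the $\alpha_i$. The fundamental alcove has the vertices $0$ and $\omega_i/m_i$, and the vectors $(0,1)$ and $(\omega_i,m_i)$ form a basis of $M\times\Z$. The affine Weyl group acts on $M\times\Z$ by automorphisms and is transitive on alcoves.
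\end{proof}

\section{A New Criterion for Koszulness}
\label{sec:Cutting}

In this section, $P$ is an arbitrary lattice polytope. Cutting $P$ by a hyperplane degenerates $\k[P]$ into a toric face ring with two cells. Koszulness of toric face rings is studied in~\cite{Ngu14}. The point here is that the two cells are glued along an algebra retract of both.

\begin{lemma}
\label{lem:OneCut}
Suppose that a hyperplane cuts $P$ into two Koszul lattice polytopes $P^+$ and $P^-$. Then $P$ is Koszul.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear form on $V\times\R$ such that $\cone(P^\pm)=\cone(P)\cap\{\pm\ell\geq 0\}$. Set $A^\pm=\k[P^\pm]$ and $C=\k[P^+\cap P^-]$. By Lemma~\ref{lem:Degeneration}, it suffices to show that $R=\k[P]_{|\ell|}$ is Koszul.

In $R$, the product $X^a\cdot X^b$ vanishes exactly when $\ell(a)\ell(b)<0$. Hence the monomials $X^a$ with $\pm\ell(a)>0$ span an ideal $I^\pm$ of $R$, and
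\[
I^+I^-=0,\qquad R/I^-=A^+,\qquad R/I^+=A^-.
\]
In particular, the $R$-module structure of $I^+$ comes from an $A^+$-module structure. As an $A^+$-module, $I^+$ is the kernel of the retraction $A^+\to C$. The same holds with the signs reversed, so Theorem~\ref{thm:Known}(2) gives
\begin{equation}
\label{eq:LinearIdeal}
t_p^{A^\pm}(I^\pm)=t_{p+1}^{A^\pm}(C)\leq p+1\qquad\text{for all }p\geq 0.
\end{equation}

We claim that $t_i^R(A^+)\leq i$ and $t_i^R(A^-)\leq i$ for all $i$, and we prove both statements by a simultaneous induction. They are clear for $i=0$. For $i\geq 1$, we use $A^-=R/I^+$ and apply~\eqref{eq:ChangeOfRings} to the surjection $R\to A^+$ and the module $I^+$. Together with~\eqref{eq:LinearIdeal} and the induction hypothesis, this yields
\[
t_i^R(A^-)=t_{i-1}^R(I^+)\leq\max_{p+q=i-1}\bigl(t_p^{A^+}(I^+)+t_q^R(A^+)\bigr)\leq i.
\]
The bound for $A^+$ is symmetric, which proves the claim.

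Finally, $A^+$ is Koszul, so~\eqref{eq:ChangeOfRings} gives
\[
t_i^R(\k)\leq\max_{p+q=i}\bigl(t_p^{A^+}(\k)+t_q^R(A^+)\bigr)\leq i.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:Cutting}
Suppose that finitely many hyperplanes cut $P$ into cells, and that every maximal cell is a Koszul lattice polytope. Then $P$ is Koszul.
\end{theorem}

\begin{proof}
We use induction on the number of hyperplanes. If there is only one maximal cell, there is nothing to prove. Otherwise, one of the hyperplanes cuts $P$ into two polytopes $P^+$ and $P^-$. Each of them is a union of maximal cells and hence a lattice polytope. Each is cut into these cells by the remaining hyperplanes, so it is Koszul by induction. Now apply Lemma~\ref{lem:OneCut}.
\end{proof}

\section{Sharp Cycles and Type $B$}
\label{sec:TypeB}

We now introduce the signed analogue of the graphs of sharp edges from~\cite{HKT}.

\begin{definition}
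Let $P$ be a $B_n$- or $C_n$-polytope and let $v\in P$. The \emph{sharp graph} $\Gamma_v$ has the nodes $1,\dots,n$ and
\begin{enumerate}
\item a positive edge $ij$ for each sharp root $e_i-e_j$,
\item a negative edge $ij$ for each sharp root $\pm(e_i+e_j)$,
\item a negative loop at $i$ for each sharp root parallel to $e_i$.
\end{enumerate}
A cycle is \emph{odd} if it has an odd number of negative edges.
\end{definition}

\begin{lemma}
\label{lem:NoOddCycles}
Let $P$ be a $B_n$-polytope and let $v\in P\cap(\Z+\half)^n$. Then there are signs $\varepsilon_1,\dots,\varepsilon_n\in\{\pm1\}$ such that every sharp root at $v$ has the form $\varepsilon_ie_i-\varepsilon_je_j$. In particular, $\Gamma_v$ has no odd cycles.
\end{lemma}

\begin{proof}
Let $w\in\Z^n$ be a vertex of the smallest face of $P$ containing $v$. Every root that is sharp at $v$ is sharp at $w$, so it is orthogonal to $w-v$. No coordinate of $w-v$ vanishes. Hence we can take $\varepsilon_i$ to be the sign of $w_i-v_i$.
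\end{proof}

For a poset $\Pi$ on $\{1,\dots,n\}$, the \emph{order polytope} $\order(\Pi)$ consists of all $\xi\in[0,1]^n$ with $\xi_i\leq\xi_j$ whenever $i\leq_\Pi j$. The dissection in the next lemma is the one used in~\cite[Prop.~3.4]{HPPS}.

\begin{lemma}
\label{lem:Cells}
Let $P$ be a $B_n$-polytope, and let $Q$ be an integer translate of $[0,1]^n$ whose interior meets $P$. Then an affine map preserving both $\Z^n$ and $\Lambda$ sends $P\cap Q$ to an order polytope.
\end{lemma}

\begin{proof}
Let $v$ be the center of $Q$. On $Q$, a root $\pm e_i$ takes values between two consecutive integers. Its inequality holds at some interior point of $Q$, and thus on all of $Q$. A root $\alpha=\pm e_i\pm e_j$ takes the values in $[c-1,c+1]$, where $c=\langle\alpha,v\rangle\in\Z$. Since $P$ meets the interior of $Q$, we have $b_\alpha\geq c$. If $b_\alpha>c$, then the inequality of $\alpha$ holds on all of $Q$.

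It follows that $v\in P$ and that $P\cap Q$ is cut out of $Q$ by the roots that are sharp at $v$. With the signs from Lemma~\ref{lem:NoOddCycles}, set $\xi_i=\half+\varepsilon_i(x_i-v_i)$. The map $x\mapsto\xi$ preserves $\Z^n$ and $\Lambda$, sends $Q$ to $[0,1]^n$, and turns each sharp inequality into one of the form $\xi_i\leq\xi_j$. These relations are acyclic because $P\cap Q$ is full-dimensional.
\end{proof}

\begin{theorem}
\label{thm:TypeB}
Every $B_n$-polytope is Koszul. It is also Koszul with respect to the finer lattice $\Lambda$.
\end{theorem}

\begin{proof}
We cut along the hyperplanes $x_i=j$ with $j\in\Z$ that meet the polytope. By Theorem~\ref{thm:Cutting} and Lemma~\ref{lem:Cells}, it suffices to treat an order polytope $\order(\Pi)$. Its vertices lie in $\{0,1\}^n$, see~\cite{Sta86}.

With respect to $\Z^n$, its Ehrhart ring is the Hibi ring $A$. This ring has a variable $X_F$ for each filter $F$ of $\Pi$, and the binomials $X_FX_G-X_{F\cap G}X_{F\cup G}$ form a Gr\"obner basis of its relations~\cite{Hib87}. So $A$ is Koszul.

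With respect to $\Lambda$, there is the additional lattice point $h=(\half,\dots,\half)$. A point $x\in(\Z+\half)^n$ lies in $k\,\order(\Pi)$ if and only if $x-h$ lies in $(k-1)\order(\Pi)$. Hence the Ehrhart ring is
\[
A\oplus A\,X_h=A[X_h]/(X_h^2-X_\emptyset X_\Pi).
\]
Extend the term order so that $X_h^2$ is the leading term of the new relation. It is coprime to all other leading terms, so we again have a quadratic Gr\"obner basis.
\end{proof}

\begin{corollary}
\label{cor:OneCoset}
A $C_n$-polytope whose vertices all lie in the same coset of $\Z^n$ in $\Lambda$ is Koszul.
\end{corollary}

\begin{proof}
After a translation by a vector of $\Lambda$, it is a $B_n$-polytope.
\end{proof}

\section{Cubic Relations in Types $C$ and $D$}
\label{sec:TypeC}

The sharp graph at a vertex always contains an odd cycle, because the sharp roots there span $\R^n$. By Corollary~\ref{cor:OneCoset}, a counterexample must therefore have odd cycles at points of both cosets. A single triangle of negative edges, together with the constraints at the origin, is enough.

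\begin{proposition}
\label{prop:Counterexample}
For $n\geq 3$, let $P_n\subset\R^n$ be defined by
\[
x_i\geq 0,\qquad x_i\geq|x_l|,\qquad x_i+x_j\leq 1\qquad\text{for distinct }i,j\leq 3\text{ and }l\geq 4.
\]
Then $P_n$ is a $C_n$-polytope, and for $n\geq 4$ it is a $D_n$-polytope. Its toric ideal has a minimal generator of degree $3$.
\end{proposition}

\begin{proof}
We first show that $P_n$ is the convex hull of the simplex $\Delta=\conv\{0,e_1,e_2,e_3\}$ and the cube $K=\{(\half,\half,\half)\}\times[-\half,\half]^{n-3}$. Both lie in $P_n$. Conversely, let $x\in P_n$ and set $t=\min(x_1,x_2,x_3)\in[0,\half]$. If $t=0$, then $x\in\Delta$, and if $t=\half$, then $x\in K$. Otherwise $x=(1-2t)y+2tz$, where
\[
y=\tfrac1{1-2t}(x_1-t,x_2-t,x_3-t,0,\dots,0),\qquad z=\bigl(\half,\half,\half,\tfrac{x_4}{2t},\dots,\tfrac{x_n}{2t}\bigr).
\]
Clearly $z\in K$. One of $y_1,y_2,y_3$ vanishes, and the other two are nonnegative with sum at most $1$, so $y\in\Delta$. Thus $P_n$ is full-dimensional and has its vertices in $\Lambda$. For $n\geq 4$, the inequalities $x_i\geq 0$ are redundant, and all others are given by roots of $D_n$.

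Let $z,z'$ be opposite vertices of $K$, with $z=z'$ if $n=3$. Then
\[
e_1+e_2+e_3=0+z+z'.
\]
The face $x_3=0$ of $P_n$ is the triangle $\conv\{0,e_1,e_2\}$, whose only lattice points are its vertices. Hence $e_1+e_2$ has a unique decomposition, and by symmetry so do $e_1+e_3$ and $e_2+e_3$. No move of degree $2$ changes the left-hand side.
\end{proof}

\begin{remark}
The polytope $P_4$ has six lattice points and a single cubic relation. It has the same toric ideal as the Birkhoff polytope of $3\times 3$ matrices. Birkhoff polytopes are the source of the counterexample to the Frobenius splitting claim in~\cite{CHPTW}.

The same cubic refutes the Koszul assertion of~\cite{Pay09b} for Cayley sums, already in type $A_2$. The segments $[0,e_1]$, $[0,e_2]$, and $[0,e_1+e_2]$ add up to an $A_2$-polytope. Their Cayley sum has dimension four and six lattice points, and its only relation is cubic.
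\end{remark}

Next, we bound the failure of Koszulness.

\begin{proposition}
\label{prop:Rate}
Let $\Phi$ be irreducible with largest mark $\mu$, and let $P$ be a $\Phi$-polytope. Then $t_i^{\k[P]}(\k)\leq\mu i$ for all $i$.
\end{proposition}

\begin{proof}
Finitely many points of $P$ lie in a common alcove of $P$ if and only if no wall strictly separates two of them. Indeed, in that case they all lie in the closure of the face of the wall arrangement that contains their barycenter. In particular, the triangulation of $P$ by alcoves is flag.

Let $f(x,k)=\sum|\langle\alpha,x\rangle-jk|$, where the sum runs over the walls $\langle\alpha,x\rangle=j$ that meet $P$. Then $f(a+b)=f(a)+f(b)$ if and only if $a$ and $b$ lie in the cone over a common alcove. By Lemma~\ref{lem:Alcove}, the algebra $\k[P]_f$ is therefore the Stanley--Reisner ring of the triangulation, where the variable of a vertex $v$ has degree $m(v)\leq\mu$.

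This ring is defined by quadratic monomials. By Theorem~\ref{thm:Known}(1), the multidegrees occurring in its $\Tor_i(\k,\k)$ are those of products of $i$ variables. These have degree at most $\mu i$, and Lemma~\ref{lem:Degeneration} finishes the proof.
\end{proof}

Recall that $C_n$-polytopes have the IDP~\cite{Pay09b,CHPTW} and that the marks of $C_n$ are at most $2$.

\begin{theorem}
\label{thm:Dilates}
If $P$ is a $C_n$- or $D_n$-polytope, then $kP$ is Koszul for all $k\geq 2$.
\end{theorem}

\begin{proof}
The vertices of $2P$ lie in $\Z^n$, so the case $k=2$ follows from Corollary~\ref{cor:OneCoset}. By Proposition~\ref{prop:Rate}, we have $t_i^{\k[P]}(\k)\leq 2i\leq 3(i-1)+1$ for all $i\geq 2$. Thus Theorem~\ref{thm:Known}(3) covers all $k\geq 3$.
\end{proof}

\begin{theorem}
\label{thm:Cubic}
The toric ideal of a $C_n$- or $D_n$-polytope $P$ is generated in degree at most $3$.
\end{theorem}

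\begin{proof}
By Proposition~\ref{prop:Rate} for $i=2$, it is generated in degree at most $4$. So we fix $m\in 4P\cap\Lambda$ and show that all its decompositions are \emph{equivalent}, meaning connected by moves of degree at most $3$.

A \emph{state} is a triple $(a,b,w)$ with
\[
a,b\in P\cap\Lambda,\qquad w\in P\cap\half\Z^n,\qquad a+b+2w=m.
\]
By the IDP, we can \emph{refine} a state to a decomposition by splitting $2w$ into two lattice points of $P$. All refinements of a state are equivalent. Every decomposition refines some state, since two of its summands lie in the same coset of $\Z^n$.

We first describe a way to improve a state. Let $x=(a+2w)/3\in P$, so that $x\in a+\frac13\Z^n$. Let $a'$ be the point of $a+\Z^n$ closest to $x$, and let $w'=(3x-a')/2$. Depending on whether $x_i-a_i'$ is $0$ or $\pm\frac13$, the difference $w'_i-a'_i$ is $0$ or $\pm\half$. Hence each of $a'$ and $w'$ arises from $x$ by applying to all coordinates a nondecreasing map $\psi\colon a_1+\frac13\Z\to\R$ with
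\[
\psi(c\pm t)=c\pm\psi(t)\qquad\text{for all }c\in\Z.
\]
Every inequality $\langle\alpha,x\rangle\leq b_\alpha$ has the form $\pm x_i\leq b_\alpha\pm x_j$, possibly with $i=j$, and is thus preserved by $\psi$. Therefore $(a',b,w')$ is a state. Its refinements share the summand $b$ with those of $(a,b,w)$, so they are equivalent to them.

Since $\|a\|^2+2\|w\|^2=3\|x\|^2+\frac32\|a-x\|^2$, this step strictly decreases $\|a\|^2+\|b\|^2+2\|w\|^2$ unless $a'=a$. We can do the same with $b$ in place of $a$. There are only finitely many states, so we arrive at one with
\begin{equation}
\label{eq:Terminal}
|a_i-w_i|\leq\half\quad\text{and}\quad|b_i-w_i|\leq\half\qquad\text{for all }i.
\end{equation}
We claim that for such a state, the unordered pair $\{a+b,\,2w\}$ depends only on $m$. This finishes the proof, since any two refinements of such states then differ by at most two moves of degree $2$. There are two cases.

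Suppose that $m\notin\Z^n$. Then $a$ and $b$ lie in different cosets. By~\eqref{eq:Terminal}, one of $a_i,b_i$ equals $w_i$ and the other one equals $w_i\pm\half$. So $m_i=4w_i\pm\half$, and $4w_i$ is the even integer closest to $m_i$. This determines $w$, and hence $a+b$.

Suppose that $m\in\Z^n$. Then $a$ and $b$ lie in the same coset. Set $u=(a+b)/2\in\half\Z^n$, so that $m=2u+2w$. By~\eqref{eq:Terminal}, for each $i$ either $u_i=w_i$, or $u_i=a_i=b_i=w_i\pm\half$. If $m_i$ is even, we get $u_i=w_i=m_i/4$. If $m_i$ is odd, we get $\{u_i,w_i\}=\{(m_i\pm1)/4\}$, and exactly one of these two numbers is an integer. It is $u_i$ if $a\in\Z^n$ and $w_i$ otherwise, independently of $i$. This determines the pair $\{u,w\}$.
\end{proof}

By Proposition~\ref{prop:Counterexample}, the bounds in Theorems~\ref{thm:Dilates} and~\ref{thm:Cubic} are optimal for all $C_n$ with $n\geq 3$ and all $D_n$ with $n\geq 4$.

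\section{Exceptional Root Systems}
\label{sec:Exceptional}

In this section, we scale the inner product so that long roots have squared length $2$. Then every long root lies in $M$. The following lemma lets us transplant small examples.

\begin{lemma}
\label{lem:Transplant}
Let $U\subset V$ be a subspace such that $U^\perp$ is spanned by roots. Let $S$ be a full-dimensional polytope in $U$ with vertices in $M$, whose facet normals are spanned by roots lying in $U$. Then $S$ is a face of a $\Phi$-polytope.
\end{lemma}

\begin{proof}
Choose a basis of $U^\perp$ consisting of roots $\gamma_1,\dots,\gamma_r$. For a suitable positive integer $N$, the parallelepiped $Q=\{y\in U^\perp\colon 0\leq\langle\gamma_i,y\rangle\leq N\text{ for all }i\}$ has its vertices in $M$. Then $S\times Q$ is a $\Phi$-polytope with the face $S\times\{0\}$.
\end{proof}

\begin{theorem}
\label{thm:Main}
For a root system $\Phi$, the following are equivalent:
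\begin{enumerate}
\item every $\Phi$-polytope is Koszul;
\item the toric ideal of every $\Phi$-polytope is generated by quadrics;
\item every irreducible component of $\Phi$ is of type $A$ or $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (3) holds, then in the coordinates of Section~\ref{sec:Background} we have $\Phi\subset B_n$ and $M=\Z^n$. So (1) follows from Theorem~\ref{thm:TypeB}. Clearly (1) implies (2).

To show that (2) implies (3), we may assume that $\Phi$ is irreducible, by Lemma~\ref{lem:Transplant} and Remark~\ref{rem:Faces}. Proposition~\ref{prop:Counterexample} excludes $C_n$ for $n\geq 3$ and $D_n$ for $n\geq 4$.

Let $\Phi$ be exceptional. In all five cases, the affine node $\alpha_0$ of the extended Dynkin diagram has a single neighbor $\alpha$, which is long and has exactly one further neighbor $\beta$. Moreover, $\langle\alpha_0,\alpha\rangle=\langle\alpha,\beta\rangle=-1$. Let $U$ be the span of $\alpha_0$ and $\alpha$. The nodes other than $\alpha_0,\alpha,\beta$ span $U^\perp$.

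Identify $U$ with $\{a\in\R^3\colon a_1+a_2+a_3=0\}$ so that $\alpha_0=e_1-e_2$ and $\alpha=e_2-e_3$. Then $\langle\beta,a\rangle=a_3$ on $U$, and hence $M\cap U=\Z^3\cap U$. The triangle
\[
T=\{a\in U\colon a_1-a_2\geq-1,\ a_2-a_3\geq-1,\ a_3-a_1\geq-1\}
\]
has the vertices $(1,-1,0)$, $(0,1,-1)$, and $(-1,0,1)$, and its only other lattice point is $0$. This is Payne's example for $G_2$~\cite{Pay09b}, and its toric ideal is generated by the cubic $XYZ-W^3$. By Lemma~\ref{lem:Transplant}, $T$ is a face of a $\Phi$-polytope, so (2) fails.
\end{proof}

We now turn to the IDP. As in type $B$, the fact that faces have lattice vertices restricts the shape of a graph of sharp roots.

\begin{proposition}
\label{prop:E6}
Every $E_6$-polytope $P$ has the IDP.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Alcove}, it suffices to decompose $m(v)v\in m(v)P$ for every alcove vertex $v\in P$. The marks of $E_6$ are $1$, $2$, and $3$, and there is nothing to do if $m(v)=1$.

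Let $\Phi_v$ be the set of roots taking integer values at $v$. It contains all sharp roots, and its other members have slack at least $1$. Its Dynkin diagram arises from the extended diagram of $E_6$ by deleting a node of mark $m(v)$. We write roots as linear forms.

\emph{Case $m(v)=2$.} Here $\Phi_v$ has type $A_5+A_1$. There are coordinates $(x_1,\dots,x_6;y)$ with $\sum x_i=0$ in which $\Phi_v$ consists of the forms $x_i-x_j$ and $\pm 2y$. The other $40$ roots are the forms $x_I\pm y$, where $|I|=3$ and $x_I=\sum_{i\in I}x_i$. They take values in $\Z+\half$ at $v$, so their slack is at least $\half$. Thus $v\pm\delta\in M$ if and only if $\delta$ takes integer values on $\Phi_v$ and values in $\Z+\half$ on the other roots. We look for such a $\delta$ with $v\pm\delta\in P$.

Let $\Gamma$ be the graph on $\{1,\dots,6\}$ with an edge $ij$ whenever $x_i-x_j$ is sharp. If neither $2y$ nor $-2y$ is sharp, take $\delta=(0;\half)$. If some node $i$ is isolated in $\Gamma$, take $\delta=(e_i-\frac16\sum_j e_j;0)$. In both cases, $\delta$ takes the value $0$ on the sharp roots, values in $\{0,\pm1\}$ on $\Phi_v$, and the values $\pm\half$ on the other roots. So it has the required properties.

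Otherwise, the smallest face $F$ of $P$ containing $v$ is parallel to the space
\[
L=\{(x;0)\colon x\text{ is constant on each component of }\Gamma\},
\]
and $\dim F=\dim L$. Since $F$ has a vertex in $M$, there is an $(x;0)\in L$ with all $x_i-x_j\in\Z$ and all $x_I\in\Z+\half$. Suppose that all components of $\Gamma$ have even size. Then $-6x_1=\sum_i(x_i-x_1)$ is an even integer. So $3x_1\in\Z$ and hence $x_I\in\Z$, a contradiction.

Thus $\Gamma$ has a component of odd size and no isolated node, which forces two components of size three. After renumbering, $L$ is the line spanned by $\delta=(\half,\half,\half,-\half,-\half,-\half;0)$, and $v+s\delta\in M$ if and only if $s$ is an odd integer. As $F$ is a lattice segment with $v$ in its relative interior, it contains $v\pm\delta$.

By Lemma~\ref{lem:Alcove}, we have now shown that every point of $2P\cap M$ has a decomposition.

\emph{Case $m(v)=3$.} Here $\Phi_v$ has type $3A_2$. There are coordinates $(a;b;c)$, with $a,b,c\in\R^3$ each of coordinate sum zero, in which $\Phi_v$ consists of the forms $a_i-a_j$, $b_i-b_j$, and $c_i-c_j$. The other $54$ roots are $\pm(a_i+b_j+c_l)$. After negating all coordinates if necessary, every form $a_i+b_j+c_l$ takes a value in $\Z+\frac13$ at $v$. These forms then have slack at least $\frac23$, and their negatives have slack at least $\frac13$.

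The sharp roots define a graph on each of the three triples of coordinates. If all three graphs were connected, then $v$ would be a vertex of $P$, although $v\notin M$. So there is an isolated node, say the one of $a_1$. Set $\delta=(\frac23,-\frac13,-\frac13;0;0)$. It takes the value $0$ on the sharp roots, values in $\{0,\pm1\}$ on $\Phi_v$, and the values $\frac23$ or $-\frac13$ on the forms $a_i+b_j+c_l$. Comparing with the slacks, we find that $v+\delta\in P\cap M$ and $v-\half\delta\in P$. Therefore
\[
3v=(v+\delta)+(2v-\delta),
\]
where the second summand lies in $2P\cap M$ and has a decomposition by the first case.
\end{proof}

\begin{theorem}
\label{thm:IDP}
Every $\Phi$-polytope has the IDP if and only if $\Phi$ has no component of type $F_4$, $E_7$, or $E_8$.
\end{theorem}

\begin{proof}
A $\Phi$-polytope is a product with one factor for each component of $\Phi$, and a product has the IDP if and only if all factors do. So let $\Phi$ be irreducible. The IDP holds in the classical types by~\cite{Pay09b,CHPTW}, for $G_2$ because all lattice polygons have it, and for $E_6$ by Proposition~\ref{prop:E6}. It fails for $F_4$ and $E_8$ by~\cite[Sec.~3]{HPPS}.

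For $E_7$, let $U$ be the span of the subdiagram $D_4$ of the Dynkin diagram, in the standard coordinates on $\R^4$. This subdiagram lies in the subdiagram $D_6$, which contributes two orthogonal roots to $U^\perp$. The highest root of $E_7$ is orthogonal to $D_6$ and contributes a third one. Hence $U^\perp$ is spanned by roots.

Two of the three ends of $D_4$ have a further neighbor in $E_7$. We may choose the coordinates so that these neighbors restrict to the forms $-x_1$ and $-\half(x_1+\dots+x_4)$ on $U$. Therefore $M\cap U$ consists of the points of $\Z^4$ with even coordinate sum. The simplex
\[
S=\{x\in U\colon x_1\geq x_2\geq x_3\geq|x_4|,\ x_1+x_2\leq 2\}
\]
has the vertices $0$, $(2,0,0,0)$, $(1,1,0,0)$, and $(1,1,1,\pm1)$, and it has no other lattice points. The point $(2,1,1,0)\in 2S\cap M$ is not a sum of two of them. Lemma~\ref{lem:Transplant} and Remark~\ref{rem:Faces} now give an $E_7$-polytope without the IDP.
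\end{proof}

We close with a question from~\cite{HPPS} that our methods do not answer: does every $B_n$-polytope have a regular, unimodular, flag triangulation? By Theorem~\ref{thm:Main}, type $B$ is the only irreducible type other than $A$ in which this can hold. By Theorem~\ref{thm:TypeB}, a counterexample would be a Koszul polytope without such a triangulation.

\begin{thebibliography}{HPPS21}

\bibitem[Bac86]{Bac86}
J.~Backelin, \emph{On the rates of growth of the homologies of Veronese subrings}, Algebra, algebraic topology and their interactions (Stockholm, 1983), Lecture Notes in Math., vol.~1183, Springer, 1986, pp.~79--100.

\bibitem[BGT97]{BGT97}
W.~Bruns, J.~Gubeladze, and N.~V. Trung, \emph{Normal polytopes, triangulations, and Koszul algebras}, J. Reine Angew. Math. \textbf{485} (1997), 123--160.

\bibitem[Bou02]{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

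\bibitem[CHP$^+$18]{CHPTW}
J.~Chou, M.~Hering, S.~Payne, R.~Tramel, and B.~Whitney, \emph{Diagonal splittings of toric varieties and unimodularity}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1911--1920, arXiv:1612.09208.

\bibitem[ERT94]{ERT94}
D.~Eisenbud, A.~Reeves, and B.~Totaro, \emph{Initial ideals, Veronese subrings, and rates of algebras}, Adv. Math. \textbf{109} (1994), 168--187.

\bibitem[Fr\"o75]{Fro75}
R.~Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math. Scand. \textbf{37} (1975), 29--39.

\bibitem[Hib87]{Hib87}
T.~Hibi, \emph{Distributive lattices, affine semigroup rings and algebras with straightening laws}, Commutative algebra and combinatorics (Kyoto, 1985), Adv. Stud. Pure Math., vol.~11, North-Holland, 1987, pp.~93--109.

\bibitem[HKT18]{HKT}
C.~Haase, F.~Kohl, and A.~Tsuchiya, \emph{Levelness of order polytopes}, arXiv:1805.02967 (2018).

\bibitem[HPPS21]{HPPS}
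C.~Haase, A.~Paffenholz, L.~C. Piechnik, and F.~Santos, \emph{Existence of unimodular triangulations --- positive results}, Mem. Amer. Math. Soc. \textbf{270} (2021), no.~1321, arXiv:1405.1687.

\bibitem[LP07]{LP07}
T.~Lam and A.~Postnikov, \emph{Alcoved polytopes I}, Discrete Comput. Geom. \textbf{38} (2007), 453--478.

\bibitem[LP18]{LP18}
T.~Lam and A.~Postnikov, \emph{Alcoved polytopes II}, Lie groups, geometry, and representation theory, Progr. Math., vol.~326, Birkh\"auser, 2018, pp.~253--272.

\bibitem[Ngu14]{Ngu14}
D.~H. Nguyen, \emph{On the Koszul property of toric face rings}, J. Commut. Algebra \textbf{6} (2014), 233--259.

\bibitem[OHH00]{OHH}
H.~Ohsugi, J.~Herzog, and T.~Hibi, \emph{Combinatorial pure subrings}, Osaka J. Math. \textbf{37} (2000), 745--757.

\bibitem[Pay09a]{Pay09a}
S.~Payne, \emph{Frobenius splittings of toric varieties}, Algebra Number Theory \textbf{3} (2009), 107--119.

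\bibitem[Pay09b]{Pay09b}
S.~Payne, \emph{Lattice polytopes cut out by root systems and the Koszul property}, Adv. Math. \textbf{220} (2009), 926--935.

\bibitem[Sta86]{Sta86}
R.~P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\bibitem[Stu96]{Stu96}
B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series, vol.~8, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
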